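# Sharp comparison of p-norms of Dirichlet polynomials and of homogeneous polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded factor, the largest ratio of the $\mathcal H_q$ and $\mathcal H_p$ norms of a Dirichlet polynomial of length $x$. For $m$-homogeneous polynomials on the polytorus, we find the exact $L^2$–$L^q$ constant for every $m$ and every real $q\ge2$, and the asymptotics of the $L^p$–$L^q$ constant for all $p<q$. This proves a conjecture of Defant and Pérez in all degrees when $p$ is even, and in all sufficiently large degrees for every pair $1\le p<q$.

## 1. Results

Tori carry normalized Haar measure. We identify a Dirichlet polynomial with its Bohr lift, in which $\ell^{-s}$ becomes a variable $z_\ell$ for each prime $\ell$. Write $\log_k$ for the iterated logarithm. For $p<q$ put
$$\mho(q,p,x)=\sup_{D=\sum_{n\le x}a_nn^{-s}}\frac{\|D\|_q}{\|D\|_p},\qquad H_m^{q,p}=\sup_P\frac{\|P\|_q}{\|P\|_p},\qquad \Gamma_m^{q,p}=\frac{\Gamma(1+mq/2)^{1/q}}{\Gamma(1+mp/2)^{1/p}}.$$
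Here $P$ ranges over the nonzero $m$-homogeneous holomorphic polynomials on $\mathbb T^n$, for all $n$. The central limit theorem, applied to $(z_1+\dots+z_n)^m$, gives $H_m^{q,p}\ge\Gamma_m^{q,p}$.

### Previous results

The best results known to me are the following. Defant and Pérez [5] proved, for $1\le p<q$, that
$$\log\mho(q,p,x)=\frac{\log x}{\log_2x}\Big(\log\sqrt{q/p}+O\Big(\frac{\log_3x}{\log_2x}\Big)\Big).$$
Bayart [2] deduced $H_m^{q,p}\le(q/p)^{m/2}$ from Weissler's inequality [11], and Defant and Mastyło [4] showed that the base is optimal. Defant and Pérez conjectured that
$$H_m^{q,p}\le m^{\frac1{2q}-\frac1{2p}}(q/p)^{m/2}\qquad(1\le p<q),\tag{DP}$$
and noted that this holds when $p$ and $q$ are powers of two.

For $m=1$, Baernstein and Culverhouse [1] and König and Kwapień [7] proved $H_1^{q,2}=\Gamma_1^{q,2}$. On the complex sphere, Lieb and Solovej [8] found the sharp $L^2$–$L^q$ constant in all degrees.

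### New results

For $0<r<1$ and $f$ holomorphic in the unit disc, let $f_r(z)=f(rz)$ and
$$\kappa(r)=\sup_{0\ne f\in H^p(\mathbb D)}\|f_r\|_q/\|f\|_p .$$
Weissler's inequality says that $\kappa(r)=1$ for $r\le\sqrt{p/q}$, so the product below is finite.

**Theorem 1.** *Let $1\le p<q<\infty$. For large $x$, with constants depending only on $p,q$,*
$$\mho(q,p,x)\asymp\Big(\frac{\log x}{\log_2x}\Big)^{\frac1{2q}-\frac1{2p}}\ \min_{\sigma>0}\ x^\sigma\prod_{\ell\ \mathrm{prime}}\kappa(\ell^{-\sigma}).$$
*In particular,*
$$\log\mho(q,p,x)=\frac{\log x}{\log_2x+\log_3x+O(1)}\,\log\sqrt{q/p}.$$

**Theorem 2.** *If $p$ is a positive even integer, then $H_m^{q,p}=\Gamma_m^{q,p}$ for all $m$ and all real $q>p$. In particular, for $q\ge2$ every $m$-homogeneous $P$ satisfies the sharp inequality*
$$\|P\|_q\le\frac{\Gamma(1+mq/2)^{1/q}}{\sqrt{m!}}\,\|P\|_2 .$$

**Theorem 3.** (a) *For all $0<p<q<\infty$, $H_m^{q,p}/\Gamma_m^{q,p}\to1$ as $m\to\infty$.*

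(b) *There is an absolute constant $C$ such that* (DP) *holds for all $m$ and all $1\le p<q$ when its right side is multiplied by $C$. No factor is needed if $p\ge6/5$ and $mp\ge C$.*

*Both statements also hold for polynomials with values in any nonzero complex Banach space.*

By Stirling's formula, whose remainder is positive and decreasing,
$$\Gamma_m^{q,p}=\frac{(\pi q)^{1/(2q)}}{(\pi p)^{1/(2p)}}\;m^{\frac1{2q}-\frac1{2p}}(q/p)^{m/2}e^{-\varepsilon_m},\qquad0<\varepsilon_m\to0 .$$
The first factor is less than $1$ when $1\le p<q$. So (DP) holds for all $m$ if $p$ is even, and for $m\ge m_0(p,q)$ in general. In the remaining small degrees I prove it only up to an absolute factor.

Theorem 2 comes from a flow that turns Steinhaus variables into Gaussian ones, preserves the $L^2$ norm and increases the $L^q$ norm.

Theorems 1 and 3 share a different idea. Near-extremal measures for hypercontractivity have a well-defined phase, whereas the measures in our problems are invariant or almost invariant under rotation. We observe the phase through conditionally independent copies of the coordinates, and the information gained bounds the hypercontractive deficit from below. Following a deficit along a martingale of conditional laws is in the spirit of Eldan, Lehec and Shenfeld [6].

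## 2. Proof of Theorem 2

Let $g_1,g_2,\dots$ be independent standard complex Gaussians, with $\mathbb E|g_k|^2=1$. Define $Q_k$ by
$$\sum_{k\ge0}Q_kw^k=\exp\Big(\sum_{k\ge1}g_kw^k/\sqrt k\Big).$$
These are the coefficients of the holomorphic multiplicative chaos [9].

**Lemma 4.** *If $f=\sum a_kz^k$ is a polynomial and $q\ge2$, then $\|f\|_q^q\le\mathbb E|\sum a_kQ_k|^q$, with equality for $q=2$.*

*Proof.* On polynomials of degree at most $\deg f$, let $Bf=(f-f(0))/z$ and $Nf=zf'$. The operator $B$ is nilpotent. Take independent complex Brownian motions $Z_k$ with $\mathbb E|Z_k(t)|^2=t$, and put
$$F_t=e^{-tN/2}\exp\Big(\sum_{k\ge1}B^k\int_0^te^{-ks/2}\,dZ_k(s)\Big)f .$$
As $t\to\infty$, $F_t$ converges with all moments to the constant $\sum a_kQ_k$, where $g_k=\sqrt k\int_0^\infty e^{-ks/2}dZ_k$.

We have $B^ke^{-tN/2}=e^{-kt/2}e^{-tN/2}B^k$, and holomorphic functions produce no Itô correction. Hence
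$$dF_t=-\tfrac12NF_t\,dt+\sum_kB^kF_t\,dZ_k .$$
Let $dA$ be normalized area measure. Itô's formula, with Green's formula applied to the drift, gives
$$\frac d{dt}\mathbb E\|F_t\|_q^q=\frac{q^2}4\,\mathbb E\Big[\int_{\mathbb T}|F_t|^{q-2}\sum_k|B^kF_t|^2-\int_{\mathbb D}|F_t|^{q-2}|F_t'|^2\,dA\Big].$$
For $|\zeta|=1$, the local Douglas formula [10] reads
$$\sum_{k\ge1}|B^kf(\zeta)|^2=\int_{\mathbb D}|f'(w)|^2\frac{1-|w|^2}{|\zeta-w|^2}\,dA(w).$$
Indeed, on both sides the coefficient of $a_j\bar a_l$ is $\min(j,l)\zeta^{j-l}$.

So the bracket equals $\int_{\mathbb D}|F_t'|^2(h-|F_t|^{q-2})\,dA$, where $h$ is the harmonic extension of $|F_t|^{q-2}$ from $\mathbb T$. This is nonnegative by subharmonicity, and it vanishes for $q=2$. ∎

Let $P$ be $m$-homogeneous. Apply Lemma 4 in each variable $z_j$ in turn, with independent Gaussians $g_{jk}$. We obtain a holomorphic polynomial $Q$ in these Gaussians with $\|Q\|_2=\|P\|_2$ and $\|Q\|_q\ge\|P\|_q$. It is homogeneous of degree $m$ if $g_{jk}$ is given weight $k$.

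Replace $g_{jk}$ by $(Mk!)^{-1/2}\sum_{i\le M}h_{jki}^k$, where the $h_{jki}$ are independent standard complex Gaussians. The resulting polynomial $Q^{(M)}$ is $m$-homogeneous in the ordinary sense. Its norms tend to those of $Q$ as $M\to\infty$, by the central limit theorem and uniform bounds on all moments.

The Lieb–Solovej theorem [8] states that, among $m$-homogeneous polynomials $Q$ with given $L^2$ norm on the unit sphere of $\mathbb C^d$, powers of linear forms maximize $\int\Phi(|Q|^2)$ for every convex $\Phi$. By polar coordinates, $\|Q^{(M)}\|_q\le\Gamma_m^{q,2}\|Q^{(M)}\|_2$. This proves the case $p=2$. For $p=2k$, apply that case to $P^k$ with exponent $q/k$. ∎

## 3. Entropy on the circle

For a probability density $u$ on a torus, let $\operatorname{Ent}(u)=\int u\log u$. For random variables, $\operatorname{Ent}(X)$ is the entropy of the density of $X$, and $\operatorname{Ent}(X|Y)$ is the mean entropy of the conditional density. With this sign convention, conditioning increases entropy. The mutual information is $I(X;Y)=\operatorname{Ent}(X|Y)-\operatorname{Ent}(X)$.

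We use the usual chain rules and two standard facts.

* **Gibbs' inequality.** $\int hu\le\operatorname{Ent}(u)+\log\int e^h$, with equality exactly when $u\propto e^h$.
* **Estimation bound.** Let $T$ be uniform on an interval or circle of length $\Lambda$. If a function of $Y$ estimates $T$ with mean square error at most $v$, then, since Gaussians maximize differential entropy,
$$I(T;Y)\ge\tfrac12\log\frac{\Lambda^2}{2\pi ev}.\tag1$$

For $u\ge0$ on $\mathbb T^n$ define
$$\mathcal E(u)=2\sum_{k\in\mathbb Z^n}\|k\|_1\,|\widehat{\sqrt u}(k)|^2=2\sum_i\iint\frac{(\sqrt{u(z)}-\sqrt{u(z')})^2}{|z_i-z_i'|^2}\,dz\,dz_i' ,$$
where $z'$ is $z$ with $z_i$ replaced by $z_i'$. For a density put $\delta(u)=\mathcal E(u)-\operatorname{Ent}(u)$.

For a density $\nu$ on $\mathbb T$ of finite entropy, let
$$b(\nu)=\int z\,\nu,\qquad W(\nu)=\operatorname{Ent}(\nu)-|b(\nu)|^2 ,$$
and let $\Pi_r\nu$ be its Poisson integral at radius $r$.

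**Lemma 5.** *With absolute constants $c,C>0$:*

(a) *$W\ge c|b|^4$, and $W\ge|\hat\nu(k)|^2/k$ for $k\ge2$.*

(b) *If $\mathcal E(\nu)<\infty$, then $W\le C\delta(\nu)$ and $\int\nu\log^2\nu\le C\mathcal E(\nu)$.*

(c) *$W(\Pi_r\nu)\le r^{2+c}\,W(\nu)$.*

*Proof.* (a) Gibbs' inequality with $h=2\operatorname{Re}\bar bz$ gives
$$\operatorname{Ent}(\nu)\ge2|b|^2-\log\sum_k|b|^{2k}/k!^2\ge|b|^2+c|b|^4.$$
The Lebedev–Milin inequality states that $\log\int e^h\le\sum_{k\ge1}k|\hat h(k)|^2$ for real $h$ of mean zero. Taking $\hat h(k)=\hat\nu(k)/|k|$ for finitely many $k$ in Gibbs' inequality gives $\operatorname{Ent}(\nu)\ge\sum_{k\ge1}|\hat\nu(k)|^2/k$.

(b) Write $\sqrt\nu=a+h_1+h_2$, where the three terms have frequencies $0$, $\pm1$ and $|k|\ge2$. Put $\epsilon=\|h_1\|_2$ and $\rho^2=2\sum|k||\hat h_2(k)|^2$. Then $\mathcal E=2\epsilon^2+\rho^2$, and $\|h_2\|_4\le C\rho$ by Sobolev embedding. Beckner's inequality [3] on the circle states that
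$$\operatorname{Ent}(\nu)\le2\sum_{k\neq0}\Big(1+\frac13+\dots+\frac1{2|k|-1}\Big)|\widehat{\sqrt\nu}(k)|^2 .$$
It gives $\delta\ge\rho^2/3$.

We claim that $\epsilon^4\le C\delta$. We may assume $\rho^2\le1/2$. Positivity of $\sqrt\nu$ gives $\epsilon^2\le2a^2$, and hence $a\ge1/2$. Let $h=(h_1+h_2)/a$ and $\tau=\|h\|_2^2=a^{-2}-1$.

For $t\ge-1$ we have $(1+t)^2\log(1+t)^2\le2t+3t^2+\frac23t^3$, because the left side has negative fourth derivative. Since $a^{-2}\mathcal E\ge2\tau$ and $\int h_1^3=0$,
$$a^{-2}\delta\ge(1+\tau)\log(1+\tau)-\tau-\tfrac23\int h^3\ge c\epsilon^4-C(\epsilon^2\rho+\rho^2).$$
As $\rho^2\le3\delta$, the claim follows.

Next, $\hat\nu(1)=2a\hat h_1(1)+O(\epsilon\rho+\rho^2)$, so $|b|^2\ge2\epsilon^2-C(\epsilon^4+\rho^2)$. Thus $W\le\mathcal E-|b|^2\le C\delta$.

Finally, $t^2\log^2t\le C(t-1)^2(1+t)$ for $t\ge0$. This gives $\int\nu\log^2\nu\le C\|\sqrt\nu-1\|_4^2\le C\mathcal E$.

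(c) Along $\Pi_{e^{-t}}\nu$, the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $\frac d{dt}\operatorname{Ent}\le-2\mathcal E$. Also $\frac d{dt}|b|^2=-2|b|^2$. Hence $W'\le-2(W+\delta)\le-(2+c)W$. ∎

## 4. Proof of Theorem 1

Constants in this section depend on $p,q$. Put
$$r_0=\sqrt{p/q}=e^{-\beta},\qquad\gamma=\frac1{2p}-\frac1{2q},\qquad\alpha=\log\kappa,\qquad J_r(\nu)=\tfrac1p\operatorname{Ent}(\Pi_r\nu)-\tfrac1q\operatorname{Ent}(\nu).$$

### 4.1. The local factors

The pointwise estimate in $H^p$ gives $0\le\alpha(r)\le-\frac1p\log(1-r^2)$. By Hardy's convexity theorem, $\alpha$ is a convex function of $\log r$.

Call $f$ *extremal at $r$* if $\|f\|_p=1$, $\|f_r\|_q=\kappa(r)$ and $f(0)\ge0$. Extremals exist by normal families. For an extremal $f$, write $\nu_f=|f_r|^q/\kappa(r)^q$.

**Lemma 6.** (a) *$\alpha(r)=\max_\nu J_r(\nu)$. Every extremal $f$ is outer and satisfies $|f|^p=\Pi_r\nu_f$ and $J_r(\nu_f)=\alpha(r)$.*

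(b) *There is $r_1\in(r_0,1)$ such that, for $r_0<r\le r_1$ and $\eta=\log(r/r_0)$,*
$$J_r(\nu)\le C\eta|b(\nu)|^2\ \text{ for all }\nu,\qquad\alpha(r)\asymp\eta^2,\qquad|b(\nu_f)|^2\asymp\eta .$$
*Moreover, $f=1+\epsilon z+O(\eta)$ with $\epsilon=O(\sqrt\eta)$, in the Banach algebra $\mathcal A$ with norm $\sum(1+|k|)^3|\hat h(k)|$.*

*Proof.* (a) Given $\nu$, take the outer function with $|f|^p=\Pi_r\nu$. Gibbs' inequality gives
$$\log\|f_r\|_q\ge\int\nu\log|f_r|-\tfrac1q\operatorname{Ent}(\nu)=J_r(\nu).$$
Conversely, if $f$ is extremal and $\nu=\nu_f$, then subharmonicity and Gibbs' inequality give
$$\alpha(r)=\int\nu\log|f_r|-\tfrac1q\operatorname{Ent}(\nu)\le\int(\Pi_r\nu)\log|f|-\tfrac1q\operatorname{Ent}(\nu)\le J_r(\nu).$$
Both inequalities must be equalities, which proves (a).

(b) By Lemma 5(c), for $r_1$ close to $r_0$,
$$J_r(\nu)\le\Big(\frac{r^2}p-\frac1q\Big)|b|^2-\Big(\frac1q-\frac{r^{2+c}}p\Big)W\le C\eta|b|^2-c'W .$$
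Testing with $1+\epsilon z$ gives $\alpha(r)\ge(qr^2-p)\epsilon^2/4-C\epsilon^4$, so $\alpha(r)\ge c\eta^2$. Since $W\ge c|b|^4$, it follows that $\alpha\asymp\eta^2$, that $|b(\nu_f)|^2\asymp\eta$, and that $W(\nu_f)=O(\eta^2)$.

Lemma 5(a) now gives $|f|^p=1+2r\operatorname{Re}\bar bz+O(\eta)$ in $\mathcal A$. Taking the logarithm, its analytic completion and the exponential in $\mathcal A$ gives the last assertion. ∎

### 4.2. The saddle point

Write $\sigma=\beta/\log y$ and
$$\theta_\ell=\frac{\log\ell}{\log y},\qquad r_\ell=\ell^{-\sigma}=e^{-\beta\theta_\ell},\qquad\eta_\ell=\beta(1-\theta_\ell),\qquad L=\frac{\log x}{\log y},\qquad Z=\prod_{\ell<y}\kappa(r_\ell).$$
Then $x^\sigma=e^{\beta L}$.

Call $\ell$ *small* if $r_\ell>r_1$. There are at most $y^{1-c}$ small primes, and they satisfy $1-r_\ell\ge c/\log y$. By the prime number theorem, $\sum_{\ell<y}\eta_\ell^k\asymp y/\log^{k+1}y$ for $k=1,2$. So $\log Z\asymp y/\log^3y$ for large $y$.

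We minimize $\beta L+\log Z$. At $y_0=\log x\log_2x$ we have $\log Z\asymp\Delta$, where $\Delta=\log x/\log^2y_0$. Let $K$ be large. Passing to $y_0/K$ raises $\beta L$ by at least $\beta\Delta\log K$. Passing to $Ky_0$ lowers $\beta L$ by at most that amount, and makes $\log Z\ge c\sqrt K\Delta$. So a minimizer, which we now fix, satisfies
$$y\asymp\log x\log_2x,\qquad L\asymp y/\log^2y\asymp\log x/\log_2x .$$
The second formula of Theorem 1 therefore follows from the first. It remains to show that $\mho\asymp x^\sigma ZL^{-\gamma}$.

Call the primes in $[y/4,y/2]$ *bulk primes*. There are $n_0\asymp y/\log y$ of them, and they satisfy $\eta_\ell\asymp1/\log y$.

Let $z^t=(e^{it\theta_\ell}z_\ell)_\ell$ and $rz=(r_\ell z_\ell)_\ell$. The monomial corresponding to $n$ has frequency $\xi_n=\log n/\log y$ under the flow $z\mapsto z^t$. The substitution $z\mapsto rz$ multiplies it by $e^{-\beta\xi_n}$. For a Schwartz function $\omega(\xi)=\int\check\omega(t)e^{it\xi}dt$, the operator
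$$M_\omega F(z)=\int_{\mathbb R}\check\omega(t)e^{-itL}F(z^t)\,dt$$
multiplies a character of frequency $\xi$ by $\omega(\xi-L)$.

### 4.3. The upper bound

**Reduction to entropy.** Let $D\ne0$ have length $x$, and put
$$U(z)=\int_{\mathbb R}|D(z^t)|\frac{dt}{1+t^2}.$$
Then $\log U$ is plurisubharmonic, $\|U\|_p\le\pi\|D\|_p$, and $U(z^t)\ge U(z)/3$ for $|t|\le1$. Choose $\omega$ with $\omega(\xi)=e^{\beta\xi}$ for $\xi\le0$. Then $D=x^\sigma M_\omega[D(r\,\cdot)]$, so $|D(z)|\le Cx^\sigma U(rz)$.

Enumerate the $n$ primes up to $x$ with the bulk primes first. Let $X^0\in\mathbb T^n$ have density proportional to $U(rz)^q$. Let $T$ be independent and uniform on $[0,1]$, and put $X=(X^0)^T$. Given $(T,X)$, draw the $X_j'$ independently from harmonic measure at $r_jX_j$. Plurisubharmonicity and Gibbs' inequality give
$$\begin{aligned}\log\|U(r\,\cdot)\|_q&=\mathbb E\log U(rX^0)-\tfrac1q\operatorname{Ent}(X^0)\\&\le\log3+\mathbb E\log U(X')-\tfrac1q\operatorname{Ent}(X|T)\\&\le\log(3\|U\|_p)+\tfrac1p\operatorname{Ent}(X')-\tfrac1q\operatorname{Ent}(X|T).\end{aligned}$$
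Define
$$\mathcal D_k=\sum_{j\le k}\alpha(r_j)+\tfrac1q\operatorname{Ent}(X_{\le k}|T)-\tfrac1p\operatorname{Ent}(X'_{\le k}).$$
It suffices to prove $\mathcal D_n\ge\gamma\log L-C$. We may assume $\mathcal D_n\le\log y$.

Let $\nu_j$ be the density of $X_j$ given $(T,X_{<j})$. By the chain rule,
$$\mathcal D_j-\mathcal D_{j-1}=\mathbb E\,[\alpha(r_j)-J_{r_j}(\nu_j)]+\frac{i_j}p,\qquad i_j=\mathbb E\operatorname{Ent}(\Pi_{r_j}\nu_j)-\operatorname{Ent}(X_j'|X'_{<j}).\tag2$$
The bracket is nonnegative by Lemma 6. Also $i_j\ge0$, since $\Pi_{r_j}\nu_j$ is the density of $X_j'$ given $(T,X_{<j},X'_{<j})$. Thus $\mathcal D_k$ is nonnegative and nondecreasing. This holds *whatever the joint law of $(T,X)$*.

**Observing the phase.** Let $\sqrt y\le k\le n_0/2$ and $B=(k,2k]$, and restrict $X,X'$ to their first $2k$ coordinates. Given $(T,X,X')$, draw independent variables $Y_j$ with densities $\Pi_{r_j}\nu_j$, for $j\in B$. Put $I=I(T,X;Y)$.

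The nonnegativity just proved, applied conditionally on $Y$, gives
$$0\le\mathcal D_{2k}+\tfrac1qI(X;Y|T)-\tfrac1pI(X';Y).$$
Here $I(X;Y|T)\le I$. Moreover $\operatorname{Ent}(Y|X')\ge\sum_B\operatorname{Ent}(Y_j|X'_{<j})$, and $(Y_j,X'_{<j})$ has the same law as $(X_j',X'_{<j})$. Hence
$$I-I(X';Y)=\operatorname{Ent}(Y|T,X)-\operatorname{Ent}(Y|X')\le\sum_Bi_j\le p(\mathcal D_{2k}-\mathcal D_k).$$
Combining these estimates,
$$2\mathcal D_{2k}-\mathcal D_k\ge2\gamma I\ge2\gamma\,I(T;Y|X^0).\tag3$$

We have $b(\nu_j)=e^{iT\theta_j}b_j$, where $b_j=\mathbb E[X_j^0|X^0_{<j}]$. Put $A=\sum_B|b_j|^2$. Given $X^0$ and $T$, the statistic $\operatorname{Im}\sum_B\bar b_jY_j$ has variance at most $A$ and mean $\sum_Br_j|b_j|^2\sin(T\theta_j)$. On $[0,1]$ this mean has $T$-derivative at least $cA$. Inverting it estimates $T$ with mean square error at most $C/A$. By (1),
$$I(T;Y|X^0)\ge\tfrac12\mathbb E\log_+A-C .$$

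By Lemma 6(b), if $A\le ck/\log y$ with $c$ small, then $\sum_B[\alpha(r_j)-J_{r_j}(\nu_j)]\ge c'k/\log^2y$. By (2) and Markov's inequality, this event has probability $O(y^{-1/2}\log^3y)$. So (3) gives
$$2\mathcal D_{2k}-\mathcal D_k\ge\gamma\log(k/\log y)-C.$$
Thus $e_k=\gamma\log(k/\log y)-\mathcal D_k$ satisfies $e_{2k}\le e_k/2+C$.

Start at $k\asymp\sqrt y$, where $e_k\le\log y$, and double until $k\asymp n_0$. This takes at least $c\log y$ steps, so at the end $e_k\le C$. Since $n_0/\log y\asymp L$, we obtain $\mathcal D_n\ge\gamma\log L-C$.

### 4.4. The lower bound

**Choice of extremals.** For $\ell<y$, let $f_\ell$ be extremal at $r_\ell$. Put $g_\ell=f_\ell(r_\ell\,\cdot)/\kappa(r_\ell)$ and $g_\ell^*=|g_\ell|^{q-2}g_\ell$. Define
$$\chi_\ell(\theta)=\int g_\ell(e^{i\theta}z)\overline{g_\ell^*(z)}\,dz=\sum_{k\ge0}\pi_ke^{ik\theta},\qquad\pi_k=\hat g_\ell(k)\overline{\hat g^*_\ell(k)}.$$
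Then $\chi_\ell(0)=1$. Since the angular derivative of $|g_\ell|^q$ has integral zero, $\chi_\ell'(0)=id_\ell$, where $d_\ell$ is the real number $r\frac d{dr}\log\|f_\ell(r\,\cdot)\|_q$ at $r=r_\ell$.

If $\ell$ is not small, the expansion in $\mathcal A$ gives $\pi_1=O(\eta_\ell)$ and $\sum_{k\ge2}k^3|\pi_k|=O(\eta_\ell^2)$. Hence $d_\ell=O(\eta_\ell)$ and
$$\log\chi_\ell(\theta)=id_\ell\theta-\tfrac12\big(d_\ell+O(\eta_\ell^2)\big)\theta^2+O(\eta_\ell|\theta|^3).\tag4$$
If $\ell$ is small, Cauchy's estimates give $d_\ell=O(\log^Cy)$ and
$$\log\chi_\ell(\theta)=id_\ell\theta+O(\theta^2\log^Cy)\qquad(|\theta|\le y^{-1/3}).\tag5$$

The number $d_\ell$ is a subgradient of $\alpha$ as a function of $\log r$. Both one-sided derivatives $d_\ell^\pm$ are realized by extremals: take locally uniform limits of extremals at radii tending to $r_\ell$ from either side.

Minimality of $\sigma$ gives $\sum d_\ell^-\theta_\ell\le L\le\sum d_\ell^+\theta_\ell$. Switching from $d_\ell^-$ to $d_\ell^+$ one prime at a time, we can choose the extremals so that
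$$\sum d_\ell\theta_\ell=L+O(\log^Cy).$$
Since $1-\theta_\ell=\eta_\ell/\beta$, we then also have $\sum d_\ell\theta_\ell^2=L+O(y/\log^3y)$. By (4) and (5), the function $\chi(t)=e^{-itL}\prod\chi_\ell(t\theta_\ell)$ satisfies
$$\chi(v/\sqrt L)\to e^{-v^2/2}\qquad(x\to\infty,\ v\text{ fixed}).\tag6$$

**Decorrelation along the flow.** Let $F=\prod f_\ell(z_\ell)$, $G=\prod g_\ell(z_\ell)$ and $G^*=\prod g_\ell^*(z_\ell)$. Let $V$ be either of the densities $|F|^p$ and $|G|^q$.

Any two densities on $\mathbb T$ satisfy $\int\sqrt{\nu\nu'}\le1-|b(\nu)-b(\nu')|^2/8$. So Lemma 6 gives
$$a(t):=\int\sqrt{V(z)V(z^t)}\,dz\le\exp\Big(-\frac c{\log y}\sum_{\ell\text{ bulk}}|1-e^{it\theta_\ell}|^2\Big).$$
Therefore
$$a(t)\le e^{-cLt^2}\quad(|t|\le1),\qquad a(t)\le e^{-cy/\log^8y}\quad(1\le|t|\le\sqrt y).\tag7$$
For the second bound, note that the real $\ell\in[y/4,y/2]$ with $|1-e^{it\theta_\ell}|\le\log^{-3}y$ form $O(1+|t|/\log y)$ intervals of length $O(y/(|t|\log^2y))$. These contain only $o(n_0)$ integers.

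We claim that, for a fixed Schwartz function $w$ and fixed $1\le s<\infty$,
$$\Big\|\int_{\mathbb R}|w(t)|V(z^t)^{1/s}dt\Big\|_s\le CL^{-\frac12(1-\frac1s)}.\tag8$$
By translation and summation over unit intervals, it suffices to bound $A_s(z)=\int_0^1V(z^t)^{1/s}dt$. Clearly $\|A_1\|_1=1$. For an integer $N\ge2$, Hölder's inequality and (7) give, with cyclic indices,
$$\|A_N\|_N^N\le\int_{[0,1]^N}\prod_{i=1}^Na(t_i-t_{i+1})^{1/N}\,dt\le CL^{-(N-1)/2}.$$
If $1/s=\vartheta+(1-\vartheta)/N$ with $0\le\vartheta\le1$, then $A_s\le A_1^\vartheta A_N^{1-\vartheta}$. One more application of Hölder's inequality proves (8).

**The polynomial.** Fix a smooth nonzero $\omega\ge0$ supported in $[-1,0]$, and let $\omega_1(\xi)=e^{-\beta\xi}\omega(\xi)$. Put $D=M_\omega F$ and $D^*=M_{\omega_1}G^*$. Then $D$ is a Dirichlet polynomial of length at most $x$. With $q'=q/(q-1)$, (8) gives
$$\|D\|_p\le CL^{-\frac12+\frac1{2p}},\qquad\|D^*\|_{q'}\le CL^{-\frac1{2q}} .$$
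Write $\omega^2(\xi)=\int w(t)e^{it\xi}dt$, so that $w(0)>0$. Since $\hat F(n)=Ze^{\beta\xi_n}\hat G(n)$, Parseval's formula gives
$$\langle D,D^*\rangle=x^\sigma Z\int_{\mathbb R}w(t)\chi(t)\,dt .$$
By Hölder's inequality, $|\chi(t)|\le a(t)^{2\min(1/q,1/q')}\le1$. Now (6), (7), the rapid decay of $w$ and dominated convergence show that $\sqrt L\int w\chi\to\sqrt{2\pi}\,w(0)$.

Thus $\|D\|_q\ge cx^\sigma ZL^{-\frac12+\frac1{2q}}$, and so $\|D\|_q/\|D\|_p\ge cx^\sigma ZL^{-\gamma}$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

### 5.1. A logarithmic Sobolev inequality for invariant densities

**Proposition 7.** *Let $u$ be a continuous probability density on $\mathbb T^n$ with $\mathcal E(u)<\infty$. Then $\delta(u)\ge0$.*

*Suppose also that $u(e^{i\theta}z)=u(z)$ for all $\theta$, and that $s=\operatorname{Ent}(u)$ satisfies $\int u|\log u-s|\le s^{2/3}$. Then, uniformly in $n$ and $u$,*
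$$\delta(u)\ge\tfrac12\log(4\pi s)-1-o(1)\qquad(s\to\infty).$$

*Proof.* **Step 1: the cost of an observation.** Let $X$ have density $u$. For a family of densities $\nu_z$ indexed by $z\in\mathbb T^n$, put
$$\mathcal C(u;\nu)=2\sum_i\iint\sqrt{u(z)u(z')}\,\frac{\|\sqrt{\nu_z}-\sqrt{\nu_{z'}}\|_2^2}{|z_i-z_i'|^2}\,dz\,dz_i'.$$
Expanding the square shows that the energy of $u(z)\nu_z(y)$ in the $z$-variables, integrated over $y$, equals $\mathcal E(u)+\mathcal C(u;\nu)$.

Let $u_j$ be the density of $X_{\le j}$, and let $\nu_j=u_j/u_{j-1}$, with $\nu_j=1$ where $u_{j-1}=0$. Writing $\delta_j=\delta(u_j)$, we obtain
$$\delta_j-\delta_{j-1}=\mathbb E\,\delta(\nu_j)+\mathcal C(u_{j-1};\nu_j).\tag9$$
By Lemma 5, $\delta\ge0$ for every density of finite energy.

If $Y$ has conditional density $\nu_X$, apply this to the law of $X$ given $Y$ and average. The result is
$$I(X;Y)\le\delta(u)+\mathcal C(u;\nu).$$

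Now take a block $B=(k,l]$. Given $X$, let $Y=(Y_{j,i})$ consist of $K$ independent samples from each $\nu_j$, $j\in B$. Squared Hellinger distance is subadditive on products. Also $\mathcal C(u_l;\nu_j)\le\mathcal C(u_{j-1};\nu_j)$, by Cauchy–Schwarz in $z_j,\dots,z_l$. So (9) gives
$$I(X;Y)\le\delta_l+K(\delta_l-\delta_k).\tag{10}$$

**Step 2: balanced blocks.** We may assume $\delta(u)\le\log s$. Put
$$b_j=\mathbb E[X_j|X_{<j}],\qquad e_j=\mathbb E[X_j^2|X_{<j}],\qquad b_j^*=\mathbb E[X_j\,|\,X_i,\ i\ne j].$$
By (9) and Lemma 5, both $\mathbb E\sum W(\nu_j)$ and $\mathbb E\sum|e_j|^2$ are $O(\log s)$.

We have $\log u(X)=\sum\log\nu_j(X_j)$. The martingale differences $\log\nu_j(X_j)-\operatorname{Ent}(\nu_j)$ have total variance $O(s)$ by Lemma 5(b). Hence, with Euclidean norms,
$$\mathbb E\|b\|^2\ge s-C\log s,\qquad\mathbb E\big|\|b\|^2-s\big|\le Cs^{2/3}.$$
Since $|b(\nu)|^2\le\mathcal E(\nu)$, we also have $\mathbb E\|b^*\|^2\le\mathcal E(u)\le s+\log s$. By orthogonality, $\mathbb E\|b^*-b\|^2=O(\log s)$. Therefore
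$$\mathbb E\sum_j\big||b_j|^2-|b_j^*|^2\big|=O(\sqrt{s\log s}).$$

These estimates hold for every ordering of the coordinates, and $b^*$ does not depend on the ordering. Assign each coordinate independently and uniformly to one of $M=\lceil\log^2s\rceil$ blocks, and order the coordinates block by block. For fixed $X$ and each block $B$, the sum $\sum_B|b_j^*|^2$ has mean $\|b^*\|^2/M$ and variance at most $\|b^*\|^2$.

So there is a partition for which $\mathbb E|\sum_B|b_j|^2-s/M|\le CMs^{2/3}$ for every block. Fix it. For each block, outside an event of probability $o(1/\log s)$,
$$\Big|\sum_B|b_j|^2-\frac sM\Big|\le s^{5/6},\qquad\sum_B|e_j|^2\le\sqrt s.\tag{11}$$

**Step 3: observing the phase.** Fix a block $B$ and $1\le K<M$. By invariance we may write $(X,Y)=e^{i\Theta}(X^0,Y^0)$, where $(X^0,Y^0)$ has the same law as $(X,Y)$ and $\Theta$ is independent and uniform. Then $I(X;Y)\ge I(\Theta;Y|X^0)$.

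Condition on a value of $X^0$ satisfying (11), and evaluate $b_j,e_j$ there. The statistic $\sum\bar b_jY_{j,i}$ equals $e^{i\Theta}S$, where $S=\sum\bar b_jY^0_{j,i}$. Put $A=K\sum_B|b_j|^2$. Then $\mathbb ES=A$, and by (11) and Cauchy–Schwarz,
$$\mathbb E(\operatorname{Im}S)^2=\frac K2\sum_B\big(|b_j|^2-\operatorname{Re}\bar b_j^{\,2}e_j\big)=(1+o(1))\frac A2.$$
Hoeffding's inequality gives $\mathbb P(\operatorname{Re}S<A-A^{2/3})\le e^{-A^{1/3}/2}$. Hence $\mathbb E(\arg S)^2\le(1+o(1))/(2A)$. Applying (1) and averaging over $X^0$,
$$I(X;Y)\ge\tfrac12\log\frac{4\pi Ks}{eM}-o(1).$$

Let $\Delta_h$ be the value of $\delta_j$ at the end of the $h$th block. Using (10) on block $K+1$ with $K$ samples, we get
$$(K+1)\Delta_{K+1}-K\Delta_K\ge\tfrac12\log\frac{4\pi Ks}{eM}-o(1).$$
Sum over $1\le K<M$ and divide by $M$. The left side telescopes to at most $\delta(u)$. Since $\log s=o(M)$ and $\frac1M\sum_{K<M}\log(K/M)\to-1$, the right side is $\frac12\log(4\pi s)-1-o(1)$. ∎

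### 5.2. An energy bound

Let $R=\|P\|^{1/m}$, where $P\ne0$ is $m$-homogeneous with values in a Banach space. Then $\log R$ is plurisubharmonic and $R(\lambda z)=|\lambda|R(z)$. We use only these properties.

We may take $n\ge2$. By averaging $R(Az)$ over matrices $A$ near the identity and passing to the limit, we may also assume that $R$ is smooth and positive away from the origin.

For a smooth real function $F$ on $(0,\infty)$ we claim that
$$\mathcal E(F(R)^2)\le\int_{\mathbb T^n}\Psi(R),\qquad\Psi(r)=2\int_0^r\rho F'(\rho)^2\,d\rho,\tag{12}$$
whenever $\Psi$ is finite.

To prove this, put $v=\log R$ and choose $\Phi$ with $\Phi'(v)=\Psi(e^v)/2$. In the $j$th variable, $\Delta\Phi(v)\ge|\nabla F(R)|^2$. The $j$th term of $\mathcal E$ is the average, over the other variables, of $1/\pi$ times the Dirichlet integral of the harmonic extension of $F(R)$. By Dirichlet's principle and Green's formula, it is at most $\int_{\mathbb T^n}\Psi(R)\,\partial v/\partial|z_j|$. Homogeneity gives $\sum_j\partial v/\partial|z_j|=1$ on $\mathbb T^n$, which proves (12).

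Let $u_t=R^{2t}/\int R^{2t}$ and
$$w(t)=\log\int R^{2t}-t\log t+t .$$
By (12), $\operatorname{Ent}(u_t)\le\mathcal E(u_t)\le t$. Since $\operatorname{Ent}(u_t)=t+tw'-w$, the function $w(t)/t$ is nonincreasing.

### 5.3. Proof of part (b)

We claim that, uniformly in $R$,
$$t-\operatorname{Ent}(u_t)\ge\tfrac12\log(4\pi t/e^2)-o(1)\qquad(t\to\infty).\tag{13}$$
We may assume $s=\operatorname{Ent}(u_t)\ge t-\log t$. Monotonicity of $w(t)/t$ gives
$$\log\int u_t^{1+\epsilon}\le t(1+\epsilon)\log(1+\epsilon)\le t\epsilon+t\epsilon^2.$$
Taking $\epsilon=t^{-1/2}$, we find $\int u_t(\log u_t-t)_+=O(\sqrt t)$, and hence $\int u_t|\log u_t-s|=O(\sqrt t)$. Proposition 7 now gives (13).

Put $t=m\rho/2$, so that $\frac d{d\rho}\log\|P\|_\rho=\operatorname{Ent}(u_t)/\rho^2$. By (13) and $\operatorname{Ent}(u_t)\le t$, we have
$$\operatorname{Ent}(u_t)\le m\rho/2-\tfrac12\log m+C\qquad(\rho\ge1).$$
Since $2\pi\cdot\frac65>e^2$, the constant can be dropped when $\rho\ge6/5$ and $m\rho$ is large. Integration over $p\le\rho\le q$ proves (b).

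### 5.4. Proof of part (a)

We use Herbst's argument for the Laplace transform of $R$. Put $a=mp/2$ and $a'=mq/2$. All estimates below are uniform in $R$ as $m\to\infty$.

Scale $R$ so that $w(a)=\frac12\log(2\pi a)$. By Stirling's formula, we must prove
$$w(a')\le\tfrac12\log(2\pi a')+o(1).\tag{14}$$
We may assume $w(a')\ge0$. Then $w\ge0$ on $[a,a']$, and $w(t)\le C(t/a)\log a$ for $t\ge a$. By Markov's inequality, Haar measure satisfies
$$|\{R\ge r\}|\le e^{w(r^2)-r^2}.\tag{15}$$

Let $\varphi$ be a smooth cutoff rising from $0$ to $1$ on $[\sqrt a,\sqrt a+1/a]$, with $|\varphi'|\le2a$. For
$$\lambda_0=\sqrt a+\log a\le\lambda\le\lambda_1=\sqrt{a'}-\log a,$$
put
$$F(r)=\varphi(r)e^{\lambda r},\qquad M(\lambda)=\int F(R)^2,\qquad V(\lambda)=\log M(\lambda)-\lambda^2-\tfrac12\log(4\pi\lambda^2).$$

**Comparison with moments.** Let $J=\{t:|t-\lambda^2|\le\sqrt a\log a\}$. This interval lies in $[a+\sqrt a\log a,\,a']$. We claim that
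$$\min_Jw-o(1)\le\log M(\lambda)-\lambda^2-\tfrac12\log2\le\max_Jw+o(1).\tag{16}$$

Expand $e^{2\lambda R}=\sum_{t\in\frac12\mathbb N_0}(2\lambda R)^{2t}/(2t)!$. Where $R\ge\sqrt a$, the terms with $t<a$ form a fraction $o(1)$ of the sum. This is Chebyshev's inequality for a Poisson variable with mean at least $2a+2\sqrt a\log a$. For $t\ge a$, Stirling's formula gives
$$\frac{(2\lambda)^{2t}}{(2t)!}\int R^{2t}=(1+o(1))\,e^{w(t)}\,\frac{(e\lambda^2/t)^t}{\sqrt{4\pi t}} .$$
The sum of the last fraction over $t\in J\cap\frac12\mathbb N$ is $(\sqrt2+o(1))e^{\lambda^2}$, by Laplace's method. The terms with $t\ge a$ outside $J$ contribute $o(e^{\lambda^2})$, because
$$(e\lambda^2/t)^t\le\exp\big(\lambda^2-c\min\{(t-\lambda^2)^2/a,\ |t-\lambda^2|\}\big).$$
Finally, for $t\in J$, inserting $\varphi(R)^2$ changes $\int R^{2t}$ by at most
$$(\sqrt a+1/a)^{2t-2a}\int R^{2a}\le C\sqrt a\,a^te^{-a}=o(t^te^{-t}).$$
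This proves (16).

In particular, $e^{\lambda^2}\le M(\lambda)\le a^Ce^{\lambda^2}$. From (16) and the monotonicity of $w(t)/t$ we also get
$$V(\lambda_0)\le o(1),\qquad V(\lambda_1)\ge w(a')-\tfrac12\log(2\pi a')-o(1).\tag{17}$$

**The differential inequality.** Let $u=F(R)^2/M$. By (15), for $r\ge\sqrt a$ the $u$-probability of $\{r\le R\le r+1/a\}$ is at most $Ce^{w(r^2)-(r-\lambda)^2}$. Hence $\int u|R-\lambda|=O(\log a)$.

For our $F$, the function $\Psi$ in (12) and the entropy integrand satisfy
$$\Psi(r)=(\lambda r-\tfrac12)F(r)^2+O(E(r)),\qquad F(r)^2\log F(r)^2=2\lambda rF(r)^2+O(E(r)),$$
where $E(r)=a^2e^{2\lambda\sqrt a}\,\mathbf 1_{r\ge\sqrt a}$. By (15), $M^{-1}\int E(R)\le a^2e^{w(a)-\log^2a}=o(1)$.

Since $(\log M)'=2\int uR$, it follows that
$$\mathcal E(u)\le\tfrac\lambda2(\log M)'-\tfrac12+o(1),\qquad\operatorname{Ent}(u)=\lambda(\log M)'-\log M+o(1).$$
The same estimates give $\int u|\log u-\lambda^2|=O(\sqrt a\log a)$. So Proposition 7 applies with $s\sim\lambda^2$, and yields
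$$\log M-\tfrac\lambda2(\log M)'\ge\tfrac12\log(4\pi\lambda^2)-\tfrac12-o(1).$$
This says that $V-\frac\lambda2V'\ge-o(1)$, or equivalently $(V/\lambda^2)'\le o(1)/\lambda^3$.

The ratio $\lambda_1/\lambda_0$ is bounded, so integration and the first inequality in (17) give $V(\lambda_1)\le o(1)$. The second inequality in (17) now gives (14). Together with $H_m^{q,p}\ge\Gamma_m^{q,p}$, this proves Theorem 3. ∎
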